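\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pub}{\mathsf{pub}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\blind}{\mathsf{blind}}
\newcommand{\St}{\mathit{St}}
\newcommand{\Key}{\mathit{Key}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Intruder Theories with Distributive Encryption]{A Complexity Analysis of Intruder Theories with Distributive Encryption}
\author{Claude}
\date{Autonomous unpublished manuscript}
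\keywords{AC-convergent theories, intruder deduction, homomorphic encryption, security protocols}

\begin{abstract}
Tiu, Gor\'e and Dawson showed that intruder deduction with blind signatures and disjoint AC-convergent theories reduces in polynomial time to elementary deduction in each theory, provided that no cryptographic constructor occurs in the equations. We drop this proviso and let encryption distribute over the operators of one of the theories. We show that the reduction still holds if that theory is regular, or is the theory of modules over a finite ring. In particular, intruder deduction for exclusive-or with distributive encryption is in polynomial time, where the previous bound was exponential. For Abelian groups, in contrast, we show that the problem is coNP-hard and solvable in exponential time. Unless P${}={}$NP, the theory of Abelian groups is then the only theory of a commutative monoid or group operation for which the reduction fails. Finally, we show that no reduction exists in general: for exclusive-or with two homomorphisms, elementary deduction is in polynomial time, but distributive encryption makes intruder deduction undecidable.
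\end{abstract}

\maketitle

\section{Introduction}

The security of a protocol is always relative to a model of what its attacker can compute. In the symbolic approach this model is a deduction system, and the basic question about it is the \emph{intruder deduction problem}: given a finite set $\Gamma$ of messages and a message $M$, can $M$ be derived from $\Gamma$? The answer depends on the algebraic laws of the operators from which messages are built, and it is desirable to treat these laws one theory at a time.

Tiu, Gor\'e and Dawson~\cite{TGD} proved a general theorem of this kind. Their intruder can use pairing, encryption, signatures and blind signatures, together with the operators of any number of disjoint theories that are convergent modulo associativity and commutativity (AC). They reduce intruder deduction, in polynomial time, to \emph{elementary deduction} in each theory, that is, to deciding whether a message can be built from given ones with the operators of that theory alone. The theorem requires that the equations mention no constructor. This rules out laws such as
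\[
[x+y]_k \approx [x]_k+[y]_k ,
\]
which says that encryption under $k$ is a homomorphism. The conclusion of~\cite{TGD} notes the absence of general results for such laws, and names homomorphic encryption as a natural case to consider.

Two instances were studied by Lafourcade, Lugiez and Treinen~\cite{LLTxor,LLT07}. They proved decidability when $+$ is exclusive-or or the operation of an Abelian group, and gave a polynomial algorithm for the \emph{binary} case, in which sums involve at most two distinct summands. Without this restriction, the best bound we know of for exclusive-or is exponential time. For Abelian groups the known bound is described in~\cite{Ram} as non-elementary, and we know of no earlier hardness result.

In this work we add to the model of~\cite{TGD} an encryption operator that distributes over all the operators of one constituent theory $E_0$. The other theories remain arbitrary. Our main results are as follows.
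\begin{enumerate}
\item The polynomial reduction to elementary deduction holds if $E_0$ is regular, or is a monoidal theory whose semiring is a finite ring (Theorem~\ref{thm:main}). This contains the reduction of~\cite{TGD}, as the case where $E_0$ is empty. It also puts exclusive-or with distributive encryption and blind signatures in polynomial time.
\item If the semiring of $E_0$ is an infinite commutative ring, then intruder deduction is coNP-hard (Theorem~\ref{thm:conp}). This applies to Abelian groups, for which we also prove an exponential upper bound (Theorem~\ref{thm:exp}). Assuming P${}\neq{}$NP, we thereby determine exactly which theories of a commutative monoid or group operation admit the reduction: all except the theory of Abelian groups (Theorem~\ref{thm:class}).
\item Some hypothesis on $E_0$ is needed even for decidability. For exclusive-or with two homomorphisms, elementary deduction is in polynomial time and intruder deduction is undecidable (Theorem~\ref{thm:undec}).
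\end{enumerate}
We do not determine the exact complexity for Abelian groups, and we consider only passive intruders.

Section~\ref{sec:model} defines the model. Section~\ref{sec:local} proves a locality property, valid for every $E_0$, which isolates the distributive part of the problem. Section~\ref{sec:upper} solves that part and derives the upper bounds. Section~\ref{sec:lower} proves the lower bounds, all from one encoding of Horn clauses. Section~\ref{sec:rel} discusses related work and open questions.

\section{Intruder deduction under distributive encryption}
\label{sec:model}

Fix equational theories $E_0,\ldots,E_n$ over finite, pairwise disjoint signatures $\Sigma_0,\ldots,\Sigma_n$. Each is presented by a finite rewrite system that is convergent modulo AC. As usual, rules contain no names, no left-hand side is a variable, and every variable on the right of a rule occurs on its left.

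Ground terms are built from an infinite set of names, the symbols of the $\Sigma_i$, the \emph{free constructors}
\[
\pub(x),\qquad \sign(x,k),\qquad \blind(x,k),\qquad \langle x,y\rangle,\qquad \{x\}_k
\]
of~\cite{TGD}, and a \emph{distributive encryption} $[x]_k$. Keys are arbitrary terms. The theory $E$ consists of $E_0,\ldots,E_n$ and the laws
\begin{equation}\label{eq:dist}
[f(x_1,\ldots,x_r)]_y\approx f([x_1]_y,\ldots,[x_r]_y)\qquad (f\in\Sigma_0,\ r\geq 0).
\end{equation}
We write $\Gamma\vdash M$ if $M$ belongs to the least set that contains $\Gamma$ and is closed under $E$-equality and the following rules. There is an \emph{introduction rule} for every function symbol except $\pub$, which applies that symbol to derived terms. The \emph{elimination rules} are
\begin{gather*}
\frac{\langle x,y\rangle}{x}\qquad
\frac{\langle x,y\rangle}{y}\qquad
\frac{\{x\}_k\quad k}{x}\qquad
\frac{\blind(x,k)\quad k}{x}\qquad
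\frac{\sign(x,k)\quad \pub(k)}{x}\\[1ex]
\frac{\sign(\blind(x,r),k)\quad r}{\sign(x,k)}\qquad\qquad
\frac{[x]_k\quad k}{x}.
\end{gather*}
Apart from the two rules for $[x]_k$, this is the natural deduction system of~\cite{TGD}. We assume throughout that $\Gamma$ is non-empty.

\subsection*{Messages}
A ground term is \emph{normal} if it is irreducible, modulo AC, by the rules of all the $E_i$ and by~\eqref{eq:dist} read from left to right. A \emph{message} is an AC-class of normal terms, and $T$ is the set of messages. An \emph{$i$-generator} is a message not headed by a symbol of $\Sigma_i$. For a message $t$, let $\supp_i(t)$ be the set of maximal subterms of $t$ that are $i$-generators.

The $0$-generators are called \emph{atoms}. An atom has a unique expression
\[
[\cdots[b]_{k_r}\cdots]_{k_1}\qquad(r\geq0),
\]
in which $b$ is headed neither by a symbol of $\Sigma_0$ nor by distributive encryption. We call such a $b$ a \emph{base}, and write the atom as $k_1\cdots k_r\cdot b$. The following is a form of the usual variable abstraction property~\cite{BS,TGD}.

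\begin{lem}\label{lem:free}
Every ground term is $E$-equal to exactly one message. The operations thus induced on $T$ have the following properties.
\begin{enumerate}
\item As a $\Sigma_i$-algebra, $T$ is the free $E_i$-algebra on the $i$-generators. The subalgebra generated by a set $X$ of $i$-generators is $\{t\mid \supp_i(t)\subseteq X\}$.
\item Distributive encryption under $k$ is the injective $\Sigma_0$-endomorphism $t\mapsto k\cdot t$ that replaces each $\alpha\in\supp_0(t)$ by $[\alpha]_k$.
\item The free constructors act syntactically.
\end{enumerate}
\end{lem}

\begin{proof}
A term formed by applying symbols of $\Sigma_i$ to $i$-generators is normal exactly when it is $E_i$-irreducible, the generators being regarded as constants. By convergence, $T$ is therefore the set of normal forms of the free $E_i$-algebra on these generators. Use this to define the operations of $\Sigma_i$ on $T$. Rewriting introduces no new generators, so (1) holds. The map $\alpha\mapsto[\alpha]_k$ is an injective renaming of atoms and hence preserves normality. We may thus define the remaining operations by (2) and (3).

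The resulting algebra satisfies $E$. By induction on terms, every ground term is $E$-equal to its value in $T$, and every normal term is its own value. This gives existence and uniqueness.
\end{proof}

From now on we compute in $T$. For a word $w=k_1\cdots k_r$ of keys, $w\cdot t$ means $k_1\cdot(\cdots(k_r\cdot t))$.

As in~\cite{TGD}, an instance $\Gamma\vdash M$ is given in normal form, as a directed acyclic graph (DAG). Equality of messages can be tested in polynomial time, by flattening AC symbols bottom-up and recording multiplicities in binary.

\begin{defi}
The \emph{elementary deduction problem} for $E_i$, written $\Gamma\Vdash_{E_i}M$, asks whether $M$ lies in the $\Sigma_i$-subalgebra generated by $\Gamma$. Intruder deduction is \emph{polynomially reducible} to elementary deduction if it can be decided in deterministic polynomial time with oracles for $\Vdash_{E_0},\ldots,\Vdash_{E_n}$.
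\end{defi}

By Lemma~\ref{lem:free}(1), the $i$-generators in an elementary problem can be replaced by names. In particular, $\Vdash_{E_0}$ does not involve the laws~\eqref{eq:dist}.

\subsection*{Regular and monoidal theories}
A theory is \emph{regular} if the two sides of each of its equations contain the same variables. Examples are the empty theory, AC, and commutative monoids, with or without idempotence or homomorphisms.

The theory $E_0$ is \emph{monoidal}~\cite{Nutt} if $\Sigma_0$ consists of $+$, $0$ and unary symbols, and $E_0$ implies that $(+,0)$ is a commutative monoid of which each unary symbol is an endomorphism. Terms in one variable, modulo $E_0$, then form a finitely generated semiring $S$ under addition and composition, and the free $E_0$-algebras are the free left $S$-semimodules. When $S$ is a ring, $T$ is thus the free left $S$-module on the atoms, and $t\mapsto k\cdot t$ is $S$-linear. We have $S=\F_2$ for exclusive-or, $S=\Z$ for Abelian groups, and $S=\Z/m\Z$ for Abelian groups satisfying $mx\approx0$.

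\begin{exa}
Let $E_0$ be exclusive-or and $\Gamma=\{k,\ [a]_k+b,\ b+[c]_k,\ c+d\}$. No sum in $\Gamma$ can be decrypted. However, the first two sums add up to $k\cdot(a+c)$, so $\Gamma\vdash a+c$ and $\Gamma\vdash a+d$. The intermediate messages are not subterms of the problem, and in general there are exponentially many sums that might play their role.
\end{exa}

\section{Locality}
\label{sec:local}

We show here that, outside the distributive part of a derivation, only subterms of the problem are needed. No further assumption is made on $E_0$.

Fix $\Gamma$ and $M$. Let $\St$ be the least set of messages that contains the subterms of the input and contains $\sign(x,k)$ whenever it contains $\sign(\blind(x,r),k)$. Its size is at most quadratic in that of the input. If $t\in\St$, then $\supp_i(t)\subseteq\St$ for all $i$; if moreover $t$ is headed by a free constructor or by distributive encryption, its arguments are in $\St$. Let $\Key\subseteq\St$ be the set of those $k$ for which $\St$ contains an atom $[\alpha]_k$.

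For sets $X,K\subseteq T$, let $\Lin_K(X)$ be the least $\Sigma_0$-subalgebra $L\supseteq X$ such that
\[
x\in L\iff k\cdot x\in L\qquad(x\in T,\ k\in K).
\]
The \emph{distributive deduction problem} asks whether $t\in\Lin_K(\Delta)$, given $t\in\St$, $\Delta\subseteq\St$ and $K\subseteq\Key$.

\begin{defi}
A set $\Delta$ with $\Gamma\subseteq\Delta\subseteq\St$ is \emph{saturated} if
\begin{enumerate}
\item[(S1)] it is closed under those instances of the rules for free constructors whose conclusion is in $\St$;
\item[(S2)] it contains every $t\in\St$ such that $\Delta\Vdash_{E_i}t$ for some $i\geq1$;
\item[(S3)] it contains $\St\cap\Lin_{\Delta\cap\Key}(\Delta)$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:local}
If $\Delta$ is saturated, $t\in\St$ and $\Gamma\vdash t$, then $t\in\Delta$.
\end{prop}

\begin{proof}
We construct a set $D\supseteq\Delta$ that is closed under all the rules and satisfies $D\cap\St=\Delta$.

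For $i\geq1$, let $\cl_i(X)$ be the $\Sigma_i$-subalgebra generated by $X$, and call the $i$-generators \emph{$i$-alien}. Let $\cl_0(X)$ be the closure of $X$ under the operations of $\Sigma_0$ and the two rules for distributive encryption, and call the bases \emph{$0$-alien}. A message fails to be $i$-alien for at most one $i$. Names, and messages headed by free constructors, are $i$-alien for all $i$. For $D\supseteq\Delta$ put
\[
G_i(D)=\Delta\cup\{t\in D\mid t\text{ is $i$-alien}\}.
\]
Call $D$ \emph{good} if $D\cap\St=\Delta$ and every $t\in D\setminus\St$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $t=f(t_1,t_2)$, where $f$ is a binary free constructor and $t_1,t_2\in D$;
\item[(b)] for some $i$, the message $t$ is not $i$-alien and $t\in\cl_i(G_i(D))$.
\end{enumerate}
The set $\Delta$ is good, and so is the union of a chain of good sets. Let $D$ be a maximal good set, and write $G_i$ for $G_i(D)$.

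\smallskip
\emph{Closure under $\cl_i$.} By goodness $D\subseteq\cl_i(G_i)$, so it suffices to show that every $u\in\cl_i(G_i)$ is in $D$. Fix $t_0\in\Gamma$. There are three cases.
\begin{itemize}
\item Suppose $u\in\St$. If $i\geq1$, let $\rho$ be the $\Sigma_i$-endomorphism that fixes the $i$-generators in $\St$ and sends all others to $t_0$. It fixes $\St$ pointwise and maps $G_i$ into $\Delta$. Hence $u=\rho(u)\in\cl_i(\Delta)$, and $u\in\Delta$ by (S2).

If $i=0$, define a $\Sigma_0$-endomorphism on atoms by $\rho(w\cdot b)=w'\cdot b'$. Here $w'$ is $w$ with the keys outside $\Key$ deleted, and $b'$ is $b$ if $b\in\St$ and $t_0$ otherwise. Again $\rho$ fixes $\St$ pointwise and maps $G_0$ into $\Delta$. Moreover
\[
\rho(k\cdot x)=\begin{cases}k\cdot\rho(x)&\text{if }k\in\Key,\\ \rho(x)&\text{otherwise,}\end{cases}
\]
since both sides are endomorphisms in $x$ that agree on atoms. Let $L=\Lin_{\Delta\cap\Key}(\Delta)$. The subalgebra $\rho^{-1}(L)$ contains $G_0$. It is closed under encryption and decryption with any key $k\in\rho^{-1}(L)$: this is clear if $k\notin\Key$, and otherwise $k=\rho(k)\in L\cap\St\subseteq\Delta$ by (S3). Therefore $u=\rho(u)\in L$, and $u\in\Delta$ by (S3).

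\item Suppose $u\notin\St$ and $u$ is $i$-alien. We claim that $u\in G_i$. If $i\geq1$, let $Y$ be the set of messages $t$ with $u\notin\supp_i(t)$. If $i=0$, let $Y$ be the set of messages $t$ such that no atom in $\supp_0(t)$ has base $u$. By Lemma~\ref{lem:free}, $Y$ is closed under $\cl_i$. It contains $\St$ and every $i$-alien message except $u$. So $u\notin G_i$ would give $u\in\cl_i(G_i)\subseteq Y$, which is false.

\item Suppose $u\notin\St$ and $u$ is not $i$-alien. Then $D\cup\{u\}$ is good, so $u\in D$ by maximality.
\end{itemize}

\emph{Introduction of free constructors.} Let $u=f(t_1,t_2)$ with $t_1,t_2\in D$. If $u\in\St$, then $t_1,t_2\in D\cap\St=\Delta$, and $u\in\Delta$ by (S1). Otherwise $D\cup\{u\}$ is good, so $u\in D$.

\smallskip
\emph{Elimination of free constructors.} Consider a rule instance with premises in $D$, and let $u$ be its first premise. Suppose $u\in\St$. A second premise, if present, is either a subterm of $u$ or headed by $\pub$. No element of $D\setminus\St$ is headed by $\pub$, so all premises are in $D\cap\St=\Delta$. The conclusion is in $\St$, hence in $\Delta$ by (S1).

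If $u\notin\St$, then the arguments of $u$ are in $D$ by (a). This settles every rule except unblinding. In that case $\blind(x,r)$, $k$ and $r$ are in $D$. The cases already treated give $x\in D$, and then $\sign(x,k)\in D$.
\end{proof}

\begin{cor}\label{cor:reduce}
Intruder deduction can be decided in polynomial time with oracles for $\Vdash_{E_1},\ldots,\Vdash_{E_n}$ and for distributive deduction.
\end{cor}

\begin{proof}
Start with $\Delta=\Gamma$. While one of (S1)--(S3) fails, add a missing element of $\St$. There are at most $|\St|$ additions, each found by polynomially many tests. Every added message is derivable, so by Proposition~\ref{prop:local} the final set contains $M$ exactly when $\Gamma\vdash M$.
\end{proof}

\begin{cor}\label{cor:pure}
Suppose that $\Gamma$ and $M$ are built from names, $\Sigma_0$ and distributive encryption, and that $\Key\subseteq K\subseteq\Gamma$. Then $\Gamma\vdash M$ if and only if $M\in\Lin_K(\Gamma)$.
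\end{cor}

\begin{proof}
Every element of $\Lin_K(\Gamma)$ is derivable. Conversely, $\St\cap\Lin_K(\Gamma)$ is saturated. Condition (S1) is vacuous, (S2) holds because all elements of $\St$ are $i$-generators for $i\geq1$, and (S3) holds because $\Key\subseteq K$.
\end{proof}

\section{Distributive deduction and decidability}
\label{sec:upper}

We now fix an instance $t,\Delta,K$ of distributive deduction.

\subsection{Regular theories}

In a regular theory atoms never cancel, so decryption can be done before anything else.

\begin{lem}\label{lem:regular}
If $E_0$ is regular, distributive deduction reduces in polynomial time to one instance of $\Vdash_{E_0}$.
\end{lem}

\begin{proof}
Put
\[
\Delta'=\{x\mid w\cdot x\in\Delta\text{ for some }w\in K^*\},\qquad
Y=\{w\cdot x\mid w\in K^*,\ x\in\Delta'\}.
\]
We claim that $\Lin_K(\Delta)$ is the $\Sigma_0$-subalgebra generated by $Y$. This subalgebra contains $\Delta$, is contained in $\Lin_K(\Delta)$, and is closed under encryption with keys in $K$. It remains to treat decryption.

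Let $k\in K$ and $k\cdot z=C[y_1,\ldots,y_r]$, where $C$ is a $\Sigma_0$-context and $y_j\in Y$. By regularity $\supp_0(y_j)\subseteq\supp_0(k\cdot z)$. Thus every atom of $y_j$ begins with $k$, and $y_j=k\cdot y_j'$ for some $y_j'$. Write $y_j=w\cdot x$ with $x\in\Delta'$ and $w\in K^*$ as short as possible. If $w$ is empty, then $y_j'\in\Delta'$. Otherwise $\supp_0(x)\neq\emptyset$, since encryption fixes messages without atoms. Then $w=kw'$ and $y_j'=w'\cdot x$. In both cases $y_j'\in Y$, and $z=C[y_1',\ldots,y_r']$ by injectivity. This proves the claim.

By regularity again, $t\in\Lin_K(\Delta)$ if and only if $Y_t\Vdash_{E_0}t$, where
\[
Y_t=\{y\in Y\mid\supp_0(y)\subseteq\supp_0(t)\}.
\]
The elements of $\Delta'$ are obtained from those of $\Delta$ by deleting a common prefix from their atoms. An element of $Y_t$ is in $\Delta'$, or is $w\cdot x$ with $x\in\Delta'$ and $w$ a prefix of an atom of $t$. So $Y_t$ has polynomially many elements, each a copy of an element of $\Delta$ with its atoms renamed, and it can be computed in polynomial time.
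\end{proof}

\subsection{Modules}

Now let $E_0$ be monoidal, and let $S$ be a ring. Let $A$ be the set of atoms in $\St$, and let $V\cong S^A$ be their span. Then $\St\subseteq V$, and coordinates can be computed bottom-up on the DAG. For $k\in K$, let $V_k$ be the span of $\{\alpha\mid k\cdot\alpha\in A\}$, which is a subset of $A$. Since encryptions under distinct keys have no atom in common,
\begin{equation}\label{eq:split}
\sum_{k\in K}k\cdot y_k\in V\quad\Longrightarrow\quad y_k\in V_k\text{ for all }k\in K.
\end{equation}
Define an increasing chain of submodules of $V$. Let $W_0$ be the span of $\Delta$, and let
\begin{equation}\label{eq:chain}
W_{j+1}=W_j+\sum_{k\in K}k\cdot(W_j\cap V_k)+\sum_{k\in K}\{x\mid k\cdot x\in W_j\cap k\cdot V_k\}.
\end{equation}
A step consists of intersections with coordinate submodules, renamings of coordinates, and sums. Put $W=\bigcup_jW_j$. The idea of working with modules over the atoms of the input comes from~\cite{LLT07}. The next lemma justifies it for an arbitrary ring.

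\begin{lem}\label{lem:module}
We have $\Lin_K(\Delta)\cap V=W$. If the last sum in~\eqref{eq:chain} is omitted, the same holds with $\Lin_K(\Delta)$ replaced by the least submodule that contains $\Delta$ and is closed under encryption with keys in $K$.
\end{lem}

\begin{proof}
Let $L_0=W$, $L_{r+1}=W+\sum_{k\in K}k\cdot L_r$ and $L=\bigcup_rL_r$. Then $L$ is the least submodule containing $W$ and closed under encryption with keys in $K$.

We first show $L_r\cap V\subseteq W$, by induction on $r$. Let $y=v+\sum_kk\cdot y_k\in V$, with $v\in W$ and $y_k\in L_r$. By~\eqref{eq:split} we have $y_k\in V_k$, so $y_k\in W$ by the induction hypothesis. Then $k\cdot y_k\in W$ by~\eqref{eq:chain}, and $y\in W$. Thus $L\cap V=W$. We have not used the last sum in~\eqref{eq:chain}, so this proves the second assertion.

For the first, clearly $\Delta\subseteq L\subseteq\Lin_K(\Delta)$, and it suffices to show that $L$ is closed under decryption. Let $k_0\in K$ and $k_0\cdot z=v+\sum_kk\cdot y_k$, with $v\in W$ and $y_k\in L$. Then
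\[
v=k_0\cdot(z-y_{k_0})-\sum_{k\neq k_0}k\cdot y_k .
\]
By~\eqref{eq:split}, for $k\neq k_0$ we have $y_k\in V_k\cap L\subseteq W$, and so $k\cdot y_k\in W$. Hence $k_0\cdot(z-y_{k_0})\in W\cap k_0\cdot V_{k_0}$. By~\eqref{eq:chain}, $z-y_{k_0}\in W$, and therefore $z\in L$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $E_0$ is regular, or that $E_0$ is monoidal and its semiring is a finite ring. Then intruder deduction under $E$ is polynomially reducible to elementary deduction in $E_0,\ldots,E_n$. In the second case no oracle for $E_0$ is needed.
\end{thm}

\begin{proof}
We apply Corollary~\ref{cor:reduce}. The regular case is Lemma~\ref{lem:regular}.

If $S$ is a finite ring, each strict step of the chain~\eqref{eq:chain} at least doubles the cardinality. The chain therefore reaches $W$ after at most $|A|\log_2|S|$ steps. Store $W_j$ by generators of its additive group. After discarding redundant ones, there are at most $|A|\log_2|S|$ of them. Intersections and membership in subgroups of $(S,+)^A$ amount to solving linear congruences, which takes polynomial time~\cite{KB}. By Lemma~\ref{lem:module}, it remains only to test whether $t\in W$.
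\end{proof}

\begin{cor}\label{cor:xor}
Intruder deduction with pairing, encryption, blind signatures, exclusive-or and an encryption that distributes over exclusive-or is decidable in polynomial time.
\end{cor}

\subsection{Abelian groups}

For $S=\Z$ both the length of the chain and the size of its coefficients have to be controlled. We may assume $a=|A|\geq2$. A subgroup of $\Z^a$ has \emph{height at most $H$}, where $H\geq1$ is an integer, if it is generated by vectors whose entries have absolute value at most $H$.

\begin{lem}\label{lem:height}
Let $U\subseteq\Z^a$ have height at most $H$.
\begin{enumerate}
\item If $U\subseteq U'\subseteq\Z^a$ and the two groups have the same rank, then $U'$ has height at most $aH$ and $[U':U]\leq(2aH)^a$.
\item The intersection of $U$ with a coordinate subgroup has height at most $(aH)^{a+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a maximal independent family $b_1,\ldots,b_r$ among the given generators of $U$.

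(1) Modulo the $b_j$, every element of $U'$ equals some $\sum_j\tau_jb_j$ with $0\leq\tau_j<1$. This is an integer vector with entries of absolute value less than $aH$, and there are at most $(2aH)^a$ such vectors.

(2) Consider the rational vectors $(c_j)$ for which $\sum_jc_jb_j$ vanishes at the prescribed coordinates. By Cramer's rule, this space has a basis of integer vectors with entries of absolute value at most $(aH)^a$. The corresponding sums generate a subgroup of full rank in the intersection, of height at most $(aH)^{a+1}$. Now apply (1).
\end{proof}

\begin{thm}\label{thm:exp}
If $E_0$ is the theory of Abelian groups, then intruder deduction under $E$ can be decided in exponential time, with polynomially many queries of polynomial size to $\Vdash_{E_1},\ldots,\Vdash_{E_n}$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:reduce} and Lemma~\ref{lem:module}, it suffices to compute $W$ in exponential time. Divide the chain~\eqref{eq:chain} into at most $a+1$ blocks of constant rank. Suppose that a block begins with a group of height at most $H$. By Lemma~\ref{lem:height}(1), it has at most $1+a\log_2(2aH)$ distinct members, all of height at most $aH$. By Lemma~\ref{lem:height}(2), the next block begins at height at most $(a^2H)^{a+2}$.

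For the first block, $\log H$ is bounded by the input size $s$. Throughout the chain, $\log H$ is thus at most $(a+2)^{O(a)}s$. In particular, the number of steps is at most exponential.

Store each $W_j$ in Hermite normal form. By Lemma~\ref{lem:height}(1), a group of height at most $H$ has a generating set of size polynomial in $a$ and $\log H$, so its normal form also has polynomial size in these parameters~\cite{KB}. Each step, and the final membership test, takes time polynomial in that size and in $s$~\cite{KB}.
\end{proof}

\begin{rem}
If $S$ is any commutative ring, it is finitely generated and hence Noetherian. The chain~\eqref{eq:chain} then stabilises, and its members can be computed with Gr\"obner bases~\cite{AL}. So distributive deduction is decidable in this case too.
\end{rem}

\section{Lower bounds}
\label{sec:lower}

Throughout this section $E_0$ is monoidal and $S$ is a ring, except where stated otherwise. The instances we construct use only names, $\Sigma_0$, and distributive encryption under two keys known to the intruder.

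\subsection{Encoding Horn clauses}

Let $F\subseteq T$ be the span of a finite set of names. A \emph{clause} is an expression
\[
\lambda_0(x)\leftarrow\lambda_1(x),\ldots,\lambda_m(x),
\]
where the $\lambda_i\colon S^d\to F$ are linear maps of left modules. A submodule $P\subseteq F$ is a \emph{model} of the clause if, for every $x\in S^d$, it contains $\lambda_0(x)$ whenever it contains $\lambda_1(x),\ldots,\lambda_m(x)$. A \emph{fact} $v\in F$ is the clause with $d=1$, $m=0$ and $\lambda_0(x)=xv$. A \emph{program} is a finite set of clauses. Models are closed under intersection, so every program has a least model.

Given a program, adjoin two fresh names $k,k'$ to $F$, and add them as facts. This does not change the least model on the original names. To the $i$-th premise of each clause $\pi$ assign a word $w_{\pi,i}\in\{k,k'\}^\ell$, in such a way that all these words are distinct and $\ell$ is logarithmic in their number. Put
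\[
\gamma_\pi(x)=\lambda_0(x)+\sum_{i=1}^m\bigl(kw_{\pi,i}\cdot\lambda_i(x)+k'w_{\pi,i}\cdot\lambda_i(x)\bigr).
\]
Let $\Gamma$ consist of the messages $\gamma_\pi(e)$, where $\pi$ ranges over the clauses and $e$ over the standard basis of the corresponding $S^d$. Note that $k,k'\in\Gamma$. Each premise is included twice so that decryption cannot be used to run a clause backwards.

\begin{lem}\label{lem:horn}
Let $P$ be the least model of the program. For $v\in F$, we have $\Gamma\vdash v$ if and only if $v\in P$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:pure} we must show that $L\cap F=P$, where $L=\Lin_{\{k,k'\}}(\Gamma)$. By linearity, $L$ contains every $\gamma_\pi(x)$. If it contains the premises $\lambda_i(x)$, it contains their encryptions, and subtraction gives $\lambda_0(x)\in L$. So $L\cap F$ is a model, and $P\subseteq L\cap F$.

For the converse, consider
\[
U=\bigoplus_{w\in\{k,k'\}^*}w\cdot F\subseteq T
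\qquad\text{and its quotient}\qquad
\overline U=\bigoplus_{w\in\{k,k'\}^*}w\cdot(F/P).
\]
The module $U$ is closed under encryption and decryption with $k$ and $k'$, and both encryptions induce injective maps on $\overline U$. The \emph{degree} of a non-zero element of $\overline U$ is the greatest length of a word at which it has a non-zero component.

Let $G$ be the image in $\overline U$ of the span of $\Gamma$. An element $g\in G$ is the image of a sum $\sum_\pi\gamma_\pi(x_\pi)$. Its components at $kw_{\pi,i}$ and $k'w_{\pi,i}$ both equal the class of the $i$-th premise of $\pi$ at $x_\pi$. If these classes all vanish, so do those of the conclusions, because $P$ is a model. Hence:
\begin{quote}
$(*)$\quad Every non-zero $g\in G$ has degree $\ell+1$, and has non-zero components of that length both at a word beginning with $k$ and at a word beginning with $k'$.
\end{quote}

Let $\overline L=\sum_uu\cdot G$, where $u$ ranges over $\{k,k'\}^*$. Every non-zero element $\sum_uu\cdot g_u$ of $\overline L$ has degree at least $\ell+1$. To see this, take a longest $u$ with $g_u\neq0$, and a word $w$ of length $\ell+1$ at which $g_u$ is non-zero. No other summand contributes at $uw$.

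We next show that $\overline L$ is closed under decryption. Suppose
\[
k\cdot z=g+k\cdot y+k'\cdot y'\qquad(g\in G,\ y,y'\in\overline L).
\]
Let $k'\cdot g'$ be the part of $g$ at words beginning with $k'$. Comparing components at these words gives $g'+y'=0$. Now $g'$ is zero or has degree $\ell$, while $y'$ is zero or has degree greater than $\ell$. So both vanish. By $(*)$ we get $g=0$, whence $z=y\in\overline L$. Decryption with $k'$ is symmetric.

The preimage of $\overline L$ in $U$ therefore contains $L$. The image of any $v\in L\cap F$ lies in $\overline L$ and is concentrated at the empty word. It must be zero, that is, $v\in P$.
\end{proof}

\subsection{Infinite commutative rings}

A \emph{circuit} over $S$ has binary addition and multiplication gates, and input gates labelled from a fixed finite subset of $S$.

\begin{lem}\label{lem:circuit}
Let $S$ be commutative. The problem of deciding whether the outputs of a circuit generate the unit ideal of $S$ reduces in polynomial time to intruder deduction.
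\end{lem}

\begin{proof}
Take a name $c$, and two names $a_g,b_g$ for each gate $g$. Write $\hat g\in S$ for the value of $g$. For an input gate include the fact $a_g+\hat gb_g$. The other clauses, in the variables $x,y,z$, are
\begin{align*}
xa_g+(y+z)b_g&\leftarrow xa_e+yb_e,\ \ xa_f+zb_f &&\text{if $g=e+f$},\\
xa_g+zb_g&\leftarrow xa_e+yb_e,\ \ ya_f+zb_f &&\text{if $g=e\times f$},\\
yc&\leftarrow xa_g+yb_g &&\text{if $g$ is an output}.
\end{align*}
Let $I$ be the ideal generated by the outputs, and put
\[
P=Ic\oplus\bigoplus_gS(a_g+\hat gb_g).
\]
We have $xa_g+yb_g\in P$ exactly when $y=x\hat g$, from which it follows that $P$ is a model. By induction on gates, every model contains each $a_g+\hat gb_g$, and therefore also $Ic$. So $P$ is the least model, and by Lemma~\ref{lem:horn}, $\Gamma\vdash c$ if and only if $1\in I$.

Each message in $\Gamma$ has a bounded number of atoms, of logarithmic length, with coefficients from a fixed finite set. Hence $\Gamma$ can be written down in polynomial time, even without sharing of subterms.
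\end{proof}

To encode satisfiability we use roots of unity, following Plaisted~\cite{Pla}. The next lemma makes this possible in any of the rings under consideration. We write $\Phi_d\in\Z[X]$ for the $d$-th cyclotomic polynomial.

\begin{lem}\label{lem:theta}
Let $S$ be a fixed infinite, finitely generated commutative ring. Given $s\geq1$, one can compute, in time polynomial in $s$, distinct primes $p_1,\ldots,p_s$ and a circuit for an element $\theta\in S$ such that, with $\nu=p_1\cdots p_s$:
\begin{enumerate}
\item $\nu$ is invertible modulo $\theta^\nu-1$;
\item $\Phi_d(\theta)$ is not a unit of $S$, for any divisor $d$ of $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $S$ has characteristic $m>0$. Take the first $s$ primes not dividing $m$, so that $\nu$ is a unit. Factoring $m$ gives a finite filtration of $S$ whose factors are quotients of modules $S/pS$, with $p$ a prime dividing $m$. One such $S/pS$ is therefore infinite. By Noether normalisation it is integral over a polynomial subring $\F_p[y_1,\ldots,y_r]$ with $r\geq1$. Let $\theta$ be a fixed preimage of $y_1$. The polynomial $\Phi_d(y_1)$ is not a unit of the subring, and so is not a unit of an integral extension.

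Suppose that $S$ has characteristic $0$. Then $S\otimes\Q$ is a non-zero finitely generated $\Q$-algebra, so $S$ has a homomorphism into a number field. The image lies in $\mathcal O[1/q]$ for some fixed integer $q\geq3$, where $\mathcal O$ is the ring of integers of the field. Take the first $s$ primes and $\theta=q\nu$. Then (1) holds because $\nu$ divides $\theta$. The integer $\Phi_d(\theta)$ has absolute value at least $\theta-1\geq2$, and it is coprime to $q$ because $\Phi_d(0)=\pm1$. It is thus not a unit of $\mathcal O[1/q]$, nor of $S$.
\end{proof}

\begin{thm}\label{thm:conp}
If $E_0$ is monoidal and its semiring is an infinite commutative ring, then intruder deduction under $E$ is coNP-hard.
\end{thm}

\begin{proof}
Let $\varphi$ be a formula in conjunctive normal form with variables $z_1,\ldots,z_s$. Take $p_i$, $\nu$ and $\theta$ from Lemma~\ref{lem:theta}, and put
\[
\alpha_i=\theta^{\nu/p_i}-1,\qquad \beta_i=\sum_{j=0}^{p_i-1}\theta^{j\nu/p_i}.
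\]
Then $\alpha_i\beta_i=\theta^\nu-1$ and $\beta_i\equiv p_i\pmod{\alpha_i}$. Represent the literal $z_i$ by $\alpha_i$, the literal $\neg z_i$ by $\beta_i$, and a disjunction by the product of its literals. Let $I$ be the ideal generated by $\theta^\nu-1$ and the representatives of the conjuncts of $\varphi$. Repeated squaring gives a circuit of polynomial size for these generators. By Lemma~\ref{lem:circuit}, it suffices to show that $I\neq S$ if and only if $\varphi$ is satisfiable.

Given a satisfying assignment, let $d$ be the product of the $p_i$ for which $z_i$ is false. If $z_i$ is true, then $d$ divides $\nu/p_i$, so $\Phi_d$ divides $X^{\nu/p_i}-1$. If $z_i$ is false, then $\Phi_d$ divides $(X^\nu-1)/(X^{\nu/p_i}-1)$ in $\Z[X]$. Thus $\Phi_d(\theta)$ divides the representative of every true literal, as well as $\theta^\nu-1$. So $I\subseteq(\Phi_d(\theta))\neq S$.

Conversely, let $\mathfrak m\supseteq I$ be a maximal ideal. For each $i$ it contains $\alpha_i$ or $\beta_i$. It does not contain both, since $p_i$ is invertible modulo $\theta^\nu-1$. Make $z_i$ true exactly when $\alpha_i\in\mathfrak m$. A literal is then true exactly when its representative is in $\mathfrak m$. As $\mathfrak m$ is prime, every conjunct contains a true literal.
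\end{proof}

\begin{rem}
For Abelian groups, three summands per message suffice for hardness, whereas the binary case is polynomial~\cite{LLT07}. Discard $0$ from $\Gamma$ if it is present. Choose a fresh name $c_t$ for each compound subterm $t$ of $\Gamma$, and put $c_a=a$ for names. Replace $\Gamma$ by the names $c_t$ with $t\in\Gamma$, together with
\[
c_t-c_u-c_v,\qquad c_t+c_u,\qquad c_t-[c_u]_\kappa
\]
for $t=u+v$, $t=-u$ and $t=[u]_\kappa$ respectively, where $\kappa\in\{k,k'\}$. By induction the new set derives every $c_t-t$, and hence derives $\Gamma$. Conversely, substituting $t$ for $c_t$ preserves derivations and maps the new set into $\Gamma\cup\{0\}$.
\end{rem}

We can now classify the theories of a single commutative monoid or group operation.

\begin{thm}\label{thm:class}
Assume $\mathrm{P}\neq\mathrm{NP}$. Let $E_0$ be a theory over $\{+,0\}$ that implies the commutative monoid axioms, or a theory over $\{+,0,-\}$ that implies the Abelian group axioms. The following are equivalent.
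\begin{enumerate}
\item For all $E_1,\ldots,E_n$, intruder deduction under $E$ is polynomially reducible to elementary deduction in $E_0,\ldots,E_n$.
\item $E_0$ is not the theory of all Abelian groups.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). Over $\{+,0\}$, either $E_0$ is regular, or it has an equation in which some variable $x$ occurs on one side only. In the latter case, setting the other variables to $0$ gives $mx\approx0$ with $m\geq1$, so the semiring is a quotient of $\Z/m\Z$. Over $\{+,0,-\}$, the semiring is a proper quotient of $\Z$. In all cases Theorem~\ref{thm:main} gives (1).

For Abelian groups, elementary deduction asks for an integer solution of a linear system, and is in polynomial time~\cite{KB}. With $n=0$, statement (1) would therefore put a coNP-hard problem in P, by Theorem~\ref{thm:conp}.
\end{proof}

\subsection{Undecidability}

Let $E_0$ now be exclusive-or with two homomorphisms, given modulo AC by
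\[
x+0\to x,\qquad x+x\to0,\qquad h_i(x+y)\to h_i(x)+h_i(y),\qquad h_i(0)\to0\qquad(i=1,2).
\]
Its semiring is the ring $S=\F_2\langle h_1,h_2\rangle$ of non-commutative polynomials.

\begin{thm}\label{thm:undec}
For this theory, elementary deduction is decidable in polynomial time, but intruder deduction with distributive encryption is undecidable, even for a fixed set $\Gamma$.
\end{thm}

\begin{proof}
The free $E_0$-algebra on a set of names is the $\F_2$-vector space with basis the terms $h_{i_1}(\cdots h_{i_r}(a)\cdots)$. Elementary deduction asks for membership in the least subspace that contains given vectors and is closed under $h_1$ and $h_2$. This is the problem in the second assertion of Lemma~\ref{lem:module}, over $\F_2$, with $h_1,h_2$ in the role of keys. It is solved in polynomial time as in the proof of Theorem~\ref{thm:main}.

There is a finitely presented monoid $\mathcal M=\langle h_1,h_2\mid u_1=v_1,\ldots,u_r=v_r\rangle$ with undecidable word problem~\cite{Mat}. Take a name $c$, the facts $(u_j+v_j)c$ for $j\leq r$, and the clauses
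\[
xh_1c\leftarrow xc,\qquad xh_2c\leftarrow xc.
\]
Models are left submodules, and these two clauses impose closure under right multiplication. So the least model is $Jc$, where $J$ is the two-sided ideal generated by the $u_j+v_j$. The quotient $S/J$ is the monoid algebra $\F_2[\mathcal M]$. By Lemma~\ref{lem:horn}, for words $u,v$ we have $\Gamma\vdash(u+v)c$ if and only if $u=v$ in $\mathcal M$.
\end{proof}

\section{Conclusion and related work}
\label{sec:rel}

The reduction of~\cite{TGD} extends to distributive encryption when atoms cannot cancel, and when they cancel with coefficients in a finite ring. With coefficients in an infinite commutative ring, the intruder can evaluate circuits and deduction is coNP-hard. Over a non-commutative ring it can be undecidable.

Combination results for disjoint theories are proved in~\cite{CR,ACD,TGD}. Replacing alien subterms by a known message, as we do in Proposition~\ref{prop:local}, is a standard device of that literature. Our argument adds the deletion of keys that do not occur in the problem, and it uses closed sets where~\cite{TGD} uses cut elimination. Those combination results do not bound the cost of distributive deduction: they would have to treat $E_0$ and the laws~\eqref{eq:dist} together as one component.

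The closest work on that component is~\cite{LLTxor,LLT07}, from which we take the deduction rules and the use of modules over atoms. What we add is the polynomial bound for all finite rings, the exponential bound over $\Z$, the treatment of arbitrary regular theories, the combination with other theories, and the lower bounds. For a single homomorphism without a key, deduction over AC-like theories was studied in~\cite{LLT05}, and Delaune~\cite{Del} obtained polynomial algorithms for both exclusive-or and Abelian groups. Theorem~\ref{thm:conp} shows that two keys separate these theories, unless P${}={}$NP.

Earlier lower bounds for distributive encryption concern different models. Baskar, Ramanujam and Suresh~\cite{BRS} prove completeness for exponential time when encryption distributes over a blind pairing operator with its own elimination rule. Lafourcade~\cite{Laf} proves EXPSPACE-hardness for exclusive-or when, in addition, encryptions commute with one another. Deduction is also known to be undecidable for some convergent theories; see~\cite{DT} for a recent example. The point of Theorem~\ref{thm:undec} is that distribution alone turns a polynomial problem into an undecidable one.

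Three questions remain open. The first is the exact complexity for Abelian groups, which we place between coNP-hardness and exponential time. By Lemma~\ref{lem:circuit}, a better upper bound would also apply to testing coprimality of integers given by circuits. The second is to characterise the theories $E_0$, beyond those of Theorem~\ref{thm:class}, for which the reduction holds. The third is whether the polynomial algorithm for exclusive-or can serve as the basis of a decision procedure for deducibility constraints, and hence for active intruders.

\end{document}
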